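\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ib}{\bar{\imath}}
\newcommand{\h}{\tfrac{1}{2}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}

\title{\bf The Field Generated by the (Open) Topological String Partition Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
The topological string partition functions are known to be polynomials in finitely many propagators. We prove a converse for every Calabi--Yau threefold whose Yukawa coupling is not covariantly constant, with any number of moduli and any holomorphic ambiguities: the propagators are rational functions of the partition functions. We also prove their algebraic independence, and determine exactly which sets of closed partition functions of large genus satisfy an algebraic relation. For the quintic, any five Gromov--Witten potentials of distinct large genera are algebraically independent, and the mirror map is a rational function of the potentials.

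\section{Introduction and Summary}

The holomorphic anomaly equation \cite{BCOV} and its open string extension \cite{Walcher1} determine the partition function $\F^{(g,h)}$ at genus $g$ with $h$ boundaries up to a holomorphic ambiguity. Yamaguchi and Yau \cite{YY} found that the closed partition functions of the quintic are polynomials in finitely many generators, and they noted that any six of them must therefore satisfy a polynomial relation. Alim and L\"ange \cite{AL} established the polynomial structure for any number $n$ of moduli and for open strings; see also \cite{KM}. Their generators are $S^{ij},S^i,S,\Delta^i,\Delta,K_i$, and the $\F^{(g,h)}$ depend only on certain combinations $\tilde S^{ij},\tilde S^i,\tilde S,\tilde\Delta^i,\tilde\Delta$. The generators were later interpreted as coordinates on an enhanced moduli space \cite{AMSY}, most recently for the real quintic \cite{Espreafico}. For the Gromov--Witten potentials of the quintic, polynomiality and the anomaly equations are now theorems \cite{CGL1,CGL2}.

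These results bound the number of independent partition functions from above. They do not say whether fewer generators would suffice, or whether there are shorter relations among the $\F^{(g,h)}$. For the quintic, the independence of the closed generators follows from differential Galois theory \cite{Zudilin,Movasati}, and an extension of such arguments to several moduli is suggested in \cite{AMSY}. The independence of the partition functions themselves is a different problem, because they involve the unknown ambiguities.

The aim of this paper is to prove the matching lower bounds. Let $\KK$ be the field of meromorphic functions on a small polydisc in moduli space, and let
\[
d=\h(n+1)(n+2)
\]
be the number of the $\tilde S^{ij},\tilde S^i,\tilde S$. Assume that $D_lC_{ijk}$ does not vanish identically. This holds if the moduli space is not locally symmetric, and also whenever there is a conifold point with non-zero vanishing cycle. Then the following statements hold for \emph{every} solution of the anomaly equations.

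\begin{itemize}
\item[\bf(A)] The generators $S^{ij},S^i,S,K_i$ are algebraically independent over $\KK$. If the domain wall tension is not a period, they remain so together with $\Delta^i,\Delta$.
\item[\bf(B)] There is a $g_*$ such that any $d$ of the $\F^{(g,0)}$ with distinct genera $g\ge g_*$ are algebraically independent over $\KK$. Any $d+1$ are dependent.
\item[\bf(C)] For every $g_0\ge2$ one has equalities of fields
\begin{align*}
\KK\big(\F^{(g,0)}:g\ge g_0\big)&=\KK(\tilde S^{ij},\tilde S^i,\tilde S),\\
\KK\big(\F^{(g,0)},\F^{(g,1)}:g\ge g_0\big)&=\KK(\tilde S^{ij},\tilde S^i,\tilde S,\tilde\Delta^i,\tilde\Delta).
\end{align*}
\item[\bf(D)] Suppose that the solution is rational in the sense of Section \ref{limits}. Then in any holomorphic limit, any $\h(n+1)(n+4)$ of the $\F^{(g,0)}$ with distinct genera $g\ge g_*$ are algebraically independent over $\CC$. Any larger number are dependent.
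\end{itemize}
The inclusions $\subset$ in (C) are the result of \cite{AL}, and the dependence statements follow from it. What we add is the independence and the opposite inclusions. Thus the polynomials of \cite{AL} are unique (in the open case, if the tension is not a period), and no smaller field contains the partition functions. The hypothesis cannot be dropped, since (A) and (B) fail when $D_lC_{ijk}\equiv0$.

Our second aim is to apply this to the quintic. Here (D) shows that at large genus the six-term relations of \cite{YY} are the shortest possible. We also identify the field which the Gromov--Witten potentials generate over $\CC$.

The paper is arranged as follows. Section 2 first recalls the anomaly equations and derives (A) from the monodromy. We then let the propagator become large, where the leading terms are known to be governed by the Airy function \cite{AYZ,Couso}. Order by order in the inverse propagator, the large genus behaviour is controlled by an action $A$ which does not depend on the ambiguities. The main observation is that the derivatives of $A$ are transcendental as functions of the propagator, whereas the partition functions are polynomial. This leads to (B), (C) and (D). Section 3 treats the quintic, and two appendices contain supporting calculations.

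Some questions remain open. We do not compute $g_*$, which may depend on the solution, so additional relations at low genus are not excluded. The rational functions in (C) are shown to exist, but we do not write them down.

\section{Minimality of the Polynomial Structure}

\subsection{Holomorphic Anomaly}

Let $\mathcal M$ be a smooth connected quasi-projective variety of dimension $n\ge1$. We assume that it carries the polarized integral variation of Hodge structure $F^3\subset F^2\subset F^1\subset H^3$ of a family of Calabi--Yau threefolds, with $T\mathcal M\cong\mathrm{Hom}(H^{3,0},H^{2,1})$. The notation is that of \cite{AL}: $K$ is the K\"ahler potential, $K_i=\p_iK$, $G_{i\ib}$ is the metric, $D_i$ is the covariant derivative and $C_{ijk}$ is the Yukawa coupling.

By a period we mean any complex linear combination of the periods of the holomorphic form $\Omega$. The brane enters through its domain wall tension $T$, a multivalued holomorphic function of degree one in $\Omega$ whose branches differ by periods. We put
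\[
\Delta_{ij}=D_iD_jT-C_{ijk}e^KG^{k\bar l}\,\overline{D_lT},\qquad
\Delta^k_{\ib}=e^KG^{k\bar\jmath}\,\overline{\Delta_{ij}},\qquad
\bar C^{jk}_{\ib}=e^{2K}G^{j\bar l}G^{k\bar m}\,\overline{C_{ilm}} .
\]
For $2g-2+h>0$ the partition function $\F^{(g,h)}$ has degree $2-2g-h$ in $\Omega$ and obeys \cite{BCOV,Walcher1}
\begin{equation}\label{hae}
\bar\p_{\ib}\F^{(g,h)}=\h\bar C^{jk}_{\ib}\Big(D_jD_k\F^{(g-1,h)}+\!\!\sum_{\substack{g_1+g_2=g\\h_1+h_2=h}}\!\!D_j\F^{(g_1,h_1)}D_k\F^{(g_2,h_2)}\Big)-\Delta^j_{\ib}D_j\F^{(g,h-1)} .
\end{equation}
Here the one-point functions of the sphere and the disk are set to zero, $D_jD_k\F^{(0,1)}$ stands for $\Delta_{jk}$, and for constants $\chi,N$
\begin{equation}\label{oneloop}
\bar\p_{\ib}\p_j\F^{(1,0)}=\h C_{jkl}\bar C^{kl}_{\ib}+\big(1-\tfrac{\chi}{24}\big)G_{j\ib},\qquad
\bar\p_{\ib}\p_j\F^{(0,2)}=-\Delta_{jk}\Delta^k_{\ib}+\tfrac N2G_{j\ib}.
\end{equation}
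We fix an arbitrary solution on a small polydisc $U\subset\mathcal M$. The propagators are any solutions of
\begin{equation}\label{prop}
\begin{gathered}
\bar\p_{\ib}S^{jk}=\bar C^{jk}_{\ib},\qquad \bar\p_{\ib}S^j=G_{i\ib}S^{ij},\qquad \bar\p_{\ib}S=G_{i\ib}S^i,\\
\bar\p_{\ib}\Delta^j=\Delta^j_{\ib},\qquad \bar\p_{\ib}\Delta=G_{i\ib}\Delta^i,
\end{gathered}
\end{equation}
with $S^{jk}$ symmetric. The shifted generators of \cite{AL} are
\begin{gather*}
\tilde S^{ij}=S^{ij},\qquad \tilde S^i=S^i-S^{ij}K_j,\qquad \tilde S=S-S^iK_i+\h S^{ij}K_iK_j,\\
\tilde\Delta^i=\Delta^i,\qquad\tilde\Delta=\Delta-\Delta^iK_i .
\end{gather*}

\subsection{The Polynomials on the Period Cone}

Let $V$ be the symplectic vector space of flat sections of $H^3$ over $U$. The forms $\Omega$ sweep out a Lagrangian cone $\mathcal C\subset V$ with tangent spaces $F^2$. In a general real symplectic basis we have $\Omega=(X^I,\p_If)$, $I=0,\dots,n$, where the prepotential $f(X)$ is homogeneous of degree two. We work on $\hat U=\{\kappa X(z):z\in U,\ |\kappa-1|<\h\}$ and call its field of meromorphic functions $\hat\KK$. Write $\tau_{IJ}$, $C_{IJK}$ for the second and third derivatives of $f$, and $T_I$, $T_{IJ}$ for the derivatives of $T$. Set
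\[
\rho=\bar\tau,\qquad R=\rho-\tau,\qquad \Sigma=R^{-1},\qquad \Lambda^I=-\Sigma^{IJ}\big(T_J+i\,\overline{T_J}\big).
\]
We use the Feynman rules in these variables \cite{ABK,GKMW,COY,NW}. They are derived in our conventions in Appendix \ref{apppol}, with the following outcome.

First, up to holomorphic terms,
\begin{equation}\label{dict}
\begin{aligned}
\Sigma^{IJ}&=\tilde S^{ij}\p_iX^I\p_jX^J-\tilde S^i(X^I\p_iX^J+X^J\p_iX^I)+2\tilde SX^IX^J,\\
\Lambda^I&=\tilde\Delta^i\p_iX^I-\tilde\Delta X^I .
\end{aligned}
\end{equation}
This is an invertible affine change of generators over $\KK$.

Second, $\F^{(g,h)}=P_{g,h}(X,\Sigma,\Lambda)$, where $P_{g,h}$ is a polynomial in $\Sigma,\Lambda$ whose coefficients are holomorphic and homogeneous of degree $2-2g-h$ in $X$. The polynomials $P_g=P_{g,0}$ do not involve $\Lambda$ and are given by
\begin{equation}\label{integral}
Z=\exp\sum_{g\ge2}\hbar^{g-1}P_g=\int dy\;e^{-\phi(y)/\hbar}\exp\Big(f_1(X+y)-f_1(X)+\sum_{g\ge2}\hbar^{g-1}f_g(X+y)\Big),
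\end{equation}
\[
\phi(y)=\h\rho_{IJ}y^Iy^J+f(X)+y^I\p_If(X)-f(X+y)=\h R(y,y)-\tfrac16C(y,y,y)-\dots
\]
The $f_g$ are holomorphic functions which encode the ambiguities. The integral denotes the formal saddle point expansion at $y=0$, divided by the Gaussian integral.

From now on we regard $\rho$, or equivalently $\Sigma$, and $\Lambda$ as free variables in $P_{g,h}$. Let $D_I$ be the derivative $\p/\p X^I$ at fixed $\rho$, so that $D_I\Sigma=\Sigma C_I\Sigma$ with $(C_I)_{JK}=C_{IJK}$. Define the symmetric derivative $\p_{IJ}$ by $\delta P=\delta\Sigma^{IJ}\p_{IJ}P$ at fixed $X$. Then, third,
\begin{align}
\p_{IJ}P_g&=\h\Big(D_ID_JP_{g-1}+C_{IJK}\Sigma^{KL}D_LP_{g-1}+\sum_{r=1}^{g-1}D_IP_r\,D_JP_{g-r}\Big),\label{rec}\\
\p P_{g,1}/\p\Lambda^I&=-D_IP_g,\label{recopen}
\end{align}
where $P_1=f_1-\h\log\det R$. For $g\geq2$ the $P_g$ lie in the field $\EE=\hat\KK(\Sigma)=\hat\KK(\rho)$.

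\subsection{Non-holomorphic Generators}\label{gens}

In this subsection we prove (A). We first show that $D_lC_{ijk}\not\equiv0$ forces the monodromy to be Zariski dense in $\Sp(V)$. An alternative of this kind between symmetric spaces and large monodromy is discussed in \cite{Cecotti}; we give a direct argument for the version we need.

After passing to a finite cover, the Zariski closure $\mathsf H$ of the monodromy is connected. It is semisimple \cite{Deligne}, so its Lie algebra $\hh$ is the annihilator of the $\mathsf H$-invariant tensors. By the theorem of the fixed part \cite{Schmid}, the Hodge components of these tensors are flat. In particular they are annihilated by the Higgs field $\theta_i:H^{p,q}\to H^{p-1,q+1}$. Hence at each point $\hh$ is the sum of its Hodge components $\hh^k$, which shift $p$ by $k$, and $\theta_i\in\hh^{-1}$. Moreover $\hh$ is real and flat, so also $D_l\theta_i\in\hh^{-1}$.

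The only non-zero component of $D_l\theta_i$ is the map $H^{2,1}\to H^{1,2}$ given by $D_lC_{ijk}$. At a point where this is non-zero, $[\theta_j,D_l\theta_i]\,\Omega\ne0$ for some indices, and so $\hh^{-2}\neq0$. Identify $\mathfrak{sp}(V)$ with $\Sym^2V$ and its Poisson bracket. Let $e$ span $H^{0,3}$. Then $\theta_i\in a_ie+\Sym^2H^{1,2}$ for a basis $a_i$ of $H^{2,1}$, and $\hh^{-2}$ contains an element $be$ with $0\ne b\in H^{1,2}$. From $\{\theta_i,be\}=\langle a_i,b\rangle e^2$ we get $e^2\in\hh$, and from $\{\bar\theta_i,e^2\}$ we get $\bar a_ie\in\hh$. Complex conjugation and brackets with $e^2,\bar e^2$ now give $e\bar e$, $xe$ and $x\bar e$ for all $x\in H^{2,1}\oplus H^{1,2}$. Finally $\{xe,x'\bar e\}$ gives $xx'$. Thus $\mathsf H=\Sp(V)$.

By analytic continuation, the Zariski closure of any open piece of the set of pairs $(\Omega,F^2)$ is invariant under monodromy. Since $\Sp(V)$ is transitive on pairs consisting of a Lagrangian subspace and a non-zero vector in it, we find:
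\begin{equation}\label{dense}
\text{every open piece of $\mathcal C$, and of the graph of $X\mapsto\tau(X)$, is Zariski dense.}
\end{equation}

Now consider a polynomial relation among the generators with holomorphic coefficients. It persists when $\bar z$ is varied independently of $z$. We have $K_i=-R(\bar X,\p_iX)/R(\bar X,X)$, so for fixed $z$ the map $([\bar X],\bar\tau,\overline{T_I})\mapsto(K_i,\Sigma,\Lambda)$ is birational. By (\ref{dict}) it is therefore enough to show that the values of $([X],\tau,T_I)$ are Zariski dense. Without $T_I$ this is (\ref{dense}), which settles the closed case.

The variables $([X],\tau,T_I)$ are coordinates on the variety of triples $(\ell\subset L,\lambda)$, with $\ell$ a line, $L$ Lagrangian and $\lambda\in L^*$. Our family gives the triples $(F^3\subset F^2,dT)$. The monodromy of $(\Omega,T)$ acts on them through $\Sp(V)\ltimes V^*$. Its Zariski closure maps onto $\Sp(V)$ and meets $V^*$ in a submodule, which is $V^*$ or $0$. In the first case the closure is transitive on the triples. In the second case it is conjugate to $\Sp(V)$, because $\Sp(V)$ is reductive, and it equals $\Sp(V)$ after we subtract a period from $T$. The triples with $\lambda|_\ell\ne0$ form an open orbit of $\Sp(V)$, and the family meets this orbit unless $T$ is a period. This proves (A).

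We add two remarks on the hypothesis. Suppose $D_lC_{ijk}\equiv0$. Then the special geometry curvature is parallel, so $\mathcal M$ is locally symmetric. Also $\bar C^{ijk}=G^{i\ib}\bar C^{jk}_{\ib}$ is holomorphic, and (\ref{prop}) is solved by
\[
S^{jk}=\bar C^{ijk}K_i,\qquad S^k=\h\bar C^{ijk}K_iK_j,\qquad S=\tfrac16\bar C^{ijk}K_iK_jK_k .
\]
All closed partition functions then lie in $\KK[K_i]$. Since $n<d$, both (A) and (B) fail.

On the other hand, suppose that the monodromy contains a transvection along a real class $v\neq0$, as at a conifold point. Then $v^2\in\hh$. The period $\langle v,\Omega\rangle$ does not vanish identically, since otherwise $v$ would be orthogonal to $F^2\oplus\bar F^2$. Where it is non-zero, $v^2$ has a non-zero Hodge component along $e^2$. So $e^2\in\hh$, the above proof of (A) applies, and consequently $D_lC_{ijk}\not\equiv0$.

\subsection{Large Genus near a Fold}\label{fold}

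We call $(X,\rho)$ a \emph{fold} if the kernel of $R$ is spanned by a single vector $v$ with $C(v,v,v)\ne0$. The folds are open and dense in the irreducible divisor $\det R=0$, where $\Sigma$ has a pole. We now determine the large genus behaviour of $P_g$ near a fold.

At a fold $\phi$ has an $A_2$ singularity. By the Morse lemma with parameters and the versality of the $A_2$ unfolding \cite{AGV}, there are coordinates $x,x_1,\dots,x_n$ centred at $y=0$, depending holomorphically on $(X,\rho)$, in which
\[
\phi=3\ep x^2-2x^3+\h(x_1^2+\dots+x_n^2).
\]
Comparing Hessians shows that $\ep$ is a unit times $\det R$. We complete it to local coordinates $(\ep,w)$ on the space of $(X,\rho)$. Besides the origin, $\phi$ has exactly one critical point nearby. It lies at $x=\ep$, we call it $y=\eta$, and its critical value is
\[
A=\phi(\eta)=\ep^3 .
\]

Formal saddle point integrals are invariant under coordinate changes. Integrating out $x_1,\dots,x_n$ in (\ref{integral}) leaves an amplitude $\sum\beta_{jk}\hbar^jx^k$, where the $\beta_{jk}$ are holomorphic on a fixed neighbourhood of the fold and $\beta_{00}=1$. With $x=\ep s$ and $u=\hbar/A$ we obtain
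\begin{equation}\label{airy}
Z=\sum_{j,k\ge0}\beta_{jk}\,\ep^{3j+k}u^jM_k(u),\qquad M_k(u)=\int ds\;s^ke^{-(3s^2-2s^3)/u}=O(u^{k/2}).
\end{equation}
In particular $A^{g-1}P_g$ is holomorphic. Each power of $\ep$ in (\ref{airy}) involves only finitely many $\beta_{jk}$. For this reason no assumption on the growth of the ambiguities will be needed.

We use two known facts. Consider the series $c=\sum c_\nu u^\nu$ whose coefficients have an asymptotic expansion $c_\nu\sim\sum_{j\ge0}c^*_j\,\Gamma(\nu-j)$, and put $c^*=\sum c_j^*u^j$.
\begin{enumerate}
\item These series form an algebra, closed under the inverse and the logarithm of series with constant term $1$. The map $c\mapsto c^*$ is a $\CC[u]$-linear derivation, and $(\log c)^*=c^*/c$ \cite{Borinsky}.
\item The $M_k$ belong to this algebra, and $2\pi M_k^*$ is the normalized expansion of the same integral at the other saddle $s=1$ \cite{BH}. Integration by parts reduces this to $k=0,1$, where it is the classical late term expansion for the Airy function and its derivative.
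\end{enumerate}
Each Taylor coefficient of $\log Z$ in $\ep$ is a finite linear combination of $\log M_0$ and monomials in $u$ and the $M_k/M_0$, with coefficients holomorphic in $w$. So we may apply these facts to it. By the second one, $2\pi Z^*$ is the normalized expansion of (\ref{integral}) at $y=\eta$. Shifting $y$ by $\eta$ turns $\phi-A$ into the function $\phi$ attached to $(X+\eta,\rho)$. Therefore
\begin{equation}\label{inst}
\frac{Z^*}{Z}=\sum_{j\ge0}I_j\hbar^j=I_0\exp\sum_{g\ge2}\hbar^{g-1}Q_g,\qquad Q_g=P_g(X+\eta,\rho)-P_g(X,\rho),
\end{equation}
where $I_0=\frac1{2\pi}+O(\ep)$ is holomorphic, and $A^{g-1}P_g\sim\sum_j\Gamma(g-1-j)A^jI_j$.

Here and below, limits and asymptotic expansions as $g\to\infty$ refer to Laurent series in $\ep$, or in a root of $\ep$, whose pole order is bounded independently of $g$. They are meant for the coefficient of each power separately, locally uniformly in $w$. They are thus compatible with products and derivatives. For any vector field $\xi$ with such Laurent coefficients we find
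\begin{equation}\label{asym}
\frac{A^g\,\xi P_g}{\Gamma(g)}\sim\sum_{j\ge0}\frac{\Gamma(g-j)}{\Gamma(g)}\,\omega_j(\xi),\qquad \omega_j=A^j(dI_{j-1}-I_j\,dA),\qquad I_{-1}=0 .
\end{equation}
In particular
\begin{equation}\label{lead}
A^g\,\xi P_g/\Gamma(g)\;\longrightarrow\;-I_0\,\xi A .
\end{equation}
After moving to a general nearby fold, this applies to any finite set of meromorphic vector fields. It also applies to coefficients in a finite extension of $\EE$, since such an extension embeds into the meromorphic functions of $w$ and a root of $\ep$.

\subsection{Transcendence of the Action}\label{trans}

The critical point equation for $\eta$ reads $\rho\eta=\p f(X+\eta)-\p f(X)$. Let $L\subset V$ be the graph of $\rho$. The equation then says that $\Omega+(\eta,\rho\eta)$ is a second point of $\mathcal C\cap(\Omega+L)$. Put $p=R\eta$. Since $\eta$ is critical, differentiating $A=\phi(\eta)$ gives $dA=-p_I\,dX^I+\h\eta^I\eta^Jd\rho_{IJ}$, that is,
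\begin{equation}\label{dA}
\big(a^ID_I+b^{IJ}\p_{IJ}\big)A=-a^Ip_I-\h b^{IJ}p_Ip_J .
\end{equation}
We claim the following.
\begin{itemize}
\item[(i)] For fixed $X$, the $p_I$ are algebraically independent over the rational functions of $\rho$.
\item[(ii)] Fix in addition $\Omega'=(X',\p f(X'))\in\mathcal C$ with $\langle\Omega,\Omega'\rangle\ne0$, and restrict $\rho$ to the affine space on which $\Omega'-\Omega\in L$. Then the same holds on any open subset of this space where $\eta$ and $X'-X$ are linearly independent.
\end{itemize}

It suffices to prove this for $\eta$ in place of $p$. Consider the map $\pi(\rho,y)=\Omega+(y,\rho y)$. In case (i) we restrict it to $y\neq0$, and it is an affine bundle over a Zariski open subset of $V$. In case (ii) we restrict it to $y\notin\CC(X'-X)$, and it is an affine bundle over a Zariski open subset of the hyperplane $\Pi=\Omega+(\Omega'-\Omega)^\perp$.

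As $0$ and $\eta$ are the only critical points near the origin, the graph of $\eta$ is open in $\pi^{-1}(\mathcal C)$. A polynomial in $(\rho,y)$ which vanishes on this graph therefore vanishes on the entire fibres over an open piece of $\mathcal C$, respectively of $\mathcal C\cap\Pi$. The first is Zariski dense in $V$ by (\ref{dense}). The second is Zariski dense in $\Pi$, because $0\notin\Pi$, so that the cone over it contains an open piece of $\mathcal C$. Hence the polynomial vanishes identically, and the claim is proved.

By clearing denominators and fixing a general $X$, we see from (i) that the $p_I$ are algebraically independent over $\EE$. They are then also independent over every finite extension of $\EE$.

\subsection{Relations among the Partition Functions}\label{rel}

We now prove (B). The first step is to show that the $dQ_g$ span the cotangent space at a general point.

Let $\mathcal N$ be the manifold of triples $(X,X',\rho)$ with $X\ne X'$ in $\hat U$ and $\Omega'-\Omega\in L$. It is an affine bundle over the pairs $(X,X')$, and hence connected. Where $R'=\rho-\tau(X')$ is invertible, $(X,\rho)$ are local coordinates on it. The graph $X'=X+\eta$, $\ep\neq0$, is open in $\mathcal N$. The functions $Q_g=P_g(X',\rho)-P_g(X,\rho)$ extend to $\mathcal N$ and are rational along its fibres. If their differentials did not span, linear algebra would give a non-zero meromorphic vector field $\xi$ on $\mathcal N$, rational along the fibres, with $\xi Q_g=0$ for all $g\ge2$.

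To exclude this we need a point of $\mathcal N$ at which $(X,\rho)$ is a fold, $R'$ is invertible and $\langle\Omega,\Omega'\rangle\ne0$. Fix $X$ with $C_{IJK}(X)\ne0$. For the moment regard $X'$ and $\tau'=\tau(X')$ as independent variables, and put $y_0=X'-X$ and $r=(\tau'-\tau)X'$. Since $\p f=\tau X$, the condition $\Omega'-\Omega\in L$ becomes $Ry_0=r$, and $\langle\Omega,\Omega'\rangle=\pm X\cdot r$. For general $(X',r)$ we have $X\cdot r\neq0$ and $y_0\cdot r\neq0$, and there is a $v$ with $v\cdot r=0$ and $C(v,v,v)\ne0$. Using the splitting $\CC y_0\oplus r^\perp$, choose a symmetric $R$ with $Ry_0=r$ and kernel $\CC v$. Then $RX\ne0$, because $C(X,X,X)=0$. As $\tau'$ varies with $r$ fixed, $R'$ runs through all symmetric matrices with $R'X'=RX$, and a general one is invertible. The constructible set of pairs $(X',\tau')$ which admit a suitable $R$ is thus Zariski dense. By (\ref{dense}) it contains a pair with $\tau'=\tau(X')$.

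Apply Section \ref{fold} at a general fold near this point. It has its own critical point $\eta$ and action $A$. The function $P_g(X',\rho)$ is holomorphic there, so $A^g\xi P_g(X',\rho)$ vanishes to an order in $\ep$ which tends to infinity with $g$. Hence $\xi Q_g=0$ and (\ref{lead}) imply $\xi A=0$. By (\ref{dA}) this is a non-trivial polynomial relation among the $p_I$, with coefficients rational along the fibres of $\mathcal N$. For small $\ep\neq0$ the direction of $\eta$ is close to $v$, which is not parallel to $y_0$. So for general $(X,X')$ we have a contradiction to (ii). Therefore the $dQ_g$ span. By (\ref{inst}) and (\ref{asym}), and since $I_0\neq0$, the forms $\omega_j$ span as well.

The second step is to evaluate a Jacobian. Let $\Xi$ be the span of the $\p_{IJ}$, or of the $D_I$, or of both, and let $m$ be its rank. We claim that there is a $g_*$ such that
\begin{equation}\label{jac}
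\big(dP_{g_1}\wedge\dots\wedge dP_{g_m}\big)\big|_\Xi\not\equiv0\qquad\text{for all distinct }g_1,\dots,g_m\ge g_* .
\end{equation}
Let $j_1<\dots<j_m$ be the indices $j$ at which $\omega_j|_\Xi$ is linearly independent of its predecessors over the meromorphic functions. Let $\xi_1,\dots,\xi_m$ be the basis of $\Xi$ dual to these forms. Then $\omega_j(\xi_a)=0$ for $j<j_a$ and $\omega_{j_a}(\xi_a)=1$. Fix a general $w$ and write
\[
A^g\,\xi_aP_g/\Gamma(g)=\sum_l\ep^l\,e_{a,l}(g).
\]
By (\ref{asym}), $g^{j_a}e_{a,l}(g)$ has an asymptotic expansion in powers of $1/g$ with constant term $\delta_{l,0}$. The coefficient of $\ep^0$ in $\det\big(A^{g_b}\xi_aP_{g_b}/\Gamma(g_b)\big)$ is the finite sum
\[
\sum_{l_1+\dots+l_m=0}\det\big(e_{a,l_a}(g_b)\big)=\det\big(g_b^{-j_a}\big)\,\big(1+o(1)\big).
\]
The equality is shown in Appendix \ref{appdet}. There the error tends to zero uniformly over distinct $g_b$ as $\min_b g_b\to\infty$, and the determinant on the right is non-zero. This proves (\ref{jac}). Taking for $\Xi$ the span of the $\p_{IJ}$, and using homogeneity in $X$ and (A), we obtain (B).

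\subsection{Recovering the Generators}\label{recover}

By (B) the closed generators are algebraic functions of the partition functions. To see that they are rational functions, we show that the $P_g$ satisfy essentially only one recursion of the form (\ref{rec}).

Fix $g_0\ge2$. Let $D'_a$, $\p'_{ab}$ and $\xi_{ab,r}$ be vector fields with coefficients in a finite extension of $\EE$, and suppose that for all large $g$
\begin{equation}\label{rec2}
\p'_{ab}P_g=\h D'_aD'_bP_{g-1}+\h\sum_{r=g_0}^{g-g_0}D'_aP_r\,D'_bP_{g-r}+\sum_{r=1}^{g_0-1}\xi_{ab,r}P_{g-r}.
\end{equation}
We claim that there are functions $c^I_a$ with
\begin{equation}\label{rigid}
D'_a=c_a^ID_I,\qquad \p'_{ab}=c_a^Ic_b^J\,\p_{IJ}.
\end{equation}
Multiply (\ref{rec2}) by $A^g/\Gamma(g)$ and let $g\to\infty$, using (\ref{lead}). The last sum tends to zero. So does the middle sum, because $\sum_{r=1}^{g-1}\Gamma(r)\Gamma(g-r)\le3\,\Gamma(g-1)$. Differentiating (\ref{lead}) shows that the first term on the right tends to $\h I_0D'_aA\,D'_bA$. Hence
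\[
-\p'_{ab}A=\h D'_aA\,D'_bA .
\]
By (\ref{dA}) and Section \ref{trans} this is an identity of polynomials in the $p_I$. Its quartic part for $a=b$ shows that $D'_a$ has no component along the $\p_{IJ}$. Its linear and quadratic parts then give (\ref{rigid}).

Now let $\EE_0=\hat\KK(P_g:g\ge g_0)$. By (\ref{jac}) the extension $\EE/\EE_0$ is finite. Let $\sigma$ be an embedding of $\EE$ into its algebraic closure which fixes $\EE_0$. We have to show that $\sigma$ is the identity. The derivations $D'_I=\sigma D_I\sigma^{-1}$ and $\p'_{IJ}=\sigma\p_{IJ}\sigma^{-1}$ extend uniquely to the compositum of $\EE$ and $\sigma(\EE)$. On $\hat\KK$ they agree with $D_I$ and $0$, so $D_I'-D_I$ and $\p'_{IJ}$ are linear combinations of the $\p_{KL}$. Applying $\sigma$ to (\ref{rec}) gives an equation of the form (\ref{rec2}). From (\ref{rigid}) we conclude that $D'_I=D_I$ and $\p'_{IJ}=\p_{IJ}$.

The matrix $B=\sigma(\Sigma)-\Sigma$ is therefore annihilated by all $\p_{IJ}$, so its entries are algebraic over $\hat\KK$. Moreover $D_I\Sigma=\Sigma C_I\Sigma$ implies
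\[
D_IB=BC_I\Sigma+\Sigma C_IB+BC_IB .
\]
The part linear in $\Sigma$ must vanish identically. Substituting matrices of rank one for $\Sigma$ gives $BC_I=0$, and then $D_IB=0$. Thus $B$ and $B\tau$ are constant, and $\mathcal C$ satisfies the linear equations $B\,\p f=(B\tau)X$. By (\ref{dense}) this forces $B=0$. Hence $\EE_0=\EE$.

It remains to replace $\hat\KK$ by $\KK$. We have $P_g(\kappa X,\Sigma)=\kappa^{2-2g}P_g(X,\Sigma)$. To write $\Sigma^{IJ}$ as a quotient of two polynomials of given degree in finitely many $P_g(X(z),\Sigma)$ is a linear problem over $\KK$ for their coefficients. It has a solution with non-zero denominator over $\hat\KK$, and hence one over $\KK$. By (A) the denominator stays non-zero on the actual propagators. This gives the first equality in (C).

By (\ref{recopen}), $P_{g,1}+\Lambda^ID_IP_g$ does not depend on $\Lambda$. By (\ref{jac}) the matrix $(D_IP_g)$ is invertible for any $n+1$ distinct large genera. We can therefore solve linearly for the $\Lambda^I$, with denominators depending only on $X$ and $\Sigma$. This gives the second equality in (C).

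\subsection{Holomorphic Limits}\label{limits}

Let $\mathcal B$ be the algebraic variety of triples $(z,\Omega,L)$, where $0\neq\Omega\in F^3_z$ and $L$ is a Lagrangian complement of $F^2_z$. It is the quotient of the enhanced moduli space of \cite{AMSY} on which the partition functions live. Its dimension is $n+1+d=\h(n+1)(n+4)$, and $(X,\rho)$ are local analytic coordinates on it. We call a solution \emph{rational} if the $P_g$, $g\ge2$, are rational functions on $\mathcal B$. This is the usual ansatz of rational ambiguities.

A holomorphic limit replaces $\bar F^3\subset\bar F^2$ by a flat flag $\CC\alpha\subset L$ and normalizes $\langle\alpha,\Omega\rangle=1$. It is thus the restriction to an analytic section of $\mathcal B\to\mathcal M$. By analytic continuation, the Zariski closure of this section contains the sections defined by all monodromy translates of $(\alpha,L)$. Since the monodromy is Zariski dense in $\Sp(V)$, this closure is all of $\mathcal B$. The holomorphic limit is therefore an injective homomorphism on the field $\CC(\mathcal B)$. Statement (D) now follows from (\ref{jac}), with $\Xi$ the whole tangent space.

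\section{The Quintic}

For the mirror quintic we have $\mathcal M=\mathbb P^1\setminus\{0,5^{-5},\infty\}$, $n=1$ and $d=3$. The monodromy is maximally unipotent at $z=0$, a transvection at $z=5^{-5}$ and of finite order at $z=\infty$. So our hypothesis holds.

For the real quintic, $T$ solves the Picard--Fuchs equation with an inhomogeneous term proportional to $\sqrt z$ \cite{Walcher2}. It is not a period, and on the double cover its branches differ by periods. Hence the five generators $\tilde S^{zz},\tilde S^z,\tilde S,\tilde\Delta^z,\tilde\Delta$ of \cite{AL} are algebraically independent, and each is a rational function over $\KK$ of the $\F^{(g,0)}$ and $\F^{(g,1)}$.

We turn to the Gromov--Witten potentials $F_g(q)=\sum_{k\ge0}N_{g,k}q^k$, $g\ge2$. Let $\varpi=\sum_k\frac{(5k)!}{k!^5}z^k$, and let $z(q)$ be the mirror map. Chang, Guo and Li \cite{CGL1,CGL2} proved that $\varpi^{2-2g}F_g$ is a polynomial over $\CC(z)$ in the large radius limits of the Yamaguchi--Yau generators. They also proved that these polynomials obey the equations of \cite{YY}, which are the polynomial form of the closed anomaly equation. The generators are $(z\p_z)^ke^{-K}/e^{-K}$, $k=1,2,3$, and $z\p_z\log G_{z\bar z}$. They are rational functions of $z$ and of the flag $\bar F^3\subset\bar F^2$, since $e^{-K}$ and $e^{-2K}G_{z\bar z}$ are, up to constants, the pairings of $\Omega$ and $\Omega\wedge\p_z\Omega$ with their conjugates. So the $F_g$ are the holomorphic limits of a rational solution, and (D) gives:
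\begin{quote}
\emph{Any five Gromov--Witten potentials of the quintic with distinct, sufficiently large genera are algebraically independent over $\CC$.}
\end{quote}

We can also identify the field which they generate. For every $g_0\ge2$,
\begin{equation}\label{quintic}
\CC\big(F_g:g\ge g_0\big)=\CC\big(z,\varpi^2,\tilde S^{zz},\tilde S^z,\tilde S\big),
\end{equation}
where the propagators are taken in the gauge of \cite{AL} and in the large radius limit. In particular $z(q)$ is a rational function, with constant coefficients, of finitely many $F_g$ with $g\geq g_0$.

The right-hand side of (\ref{quintic}) is the holomorphic limit of the subfield of $\CC(\mathcal B)$ fixed by $\Omega\mapsto-\Omega$. This subfield contains the $P_g$, and by (\ref{jac}) $\CC(\mathcal B)$ is finite over $\CC(P_g:g\ge g_0)$. So let $\sigma$ be an embedding of $\CC(\mathcal B)$ into its algebraic closure which fixes these $P_g$. Near a general point it is given by a biholomorphism $(z,\Omega,L)\mapsto(z',\Omega',L')$. We have to show that $z'=z$, $\Omega'=\pm\Omega$ and $L'=L$.

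The tangent space of $\mathcal B$ is $F^2\oplus\Sym^2F^2$. The first summand is spanned by the $D_I$ and moves $\Omega$ with $L$ flat. The second is spanned by the $\p_{IJ}$ and moves $L$. This splitting is algebraic, because the Gauss--Manin connection is. In a rational frame of $F^2$ the recursion (\ref{rec}) has rational coefficients, so $\sigma$ turns it into an equation of the form (\ref{rec2}). By (\ref{rigid}) the biholomorphism preserves both summands, and it acts on the second by the symmetric square of its action on the first.

Hence $\Omega'$ depends only on $\Omega$, and $L'\subset V$ depends only on $L$. For fixed $\Omega$ the map $L\mapsto L'$ is affine, with linear part $\Sym^2(d\Omega')$. It is therefore induced by a unique $\gamma\in\Sp(V)$ extending $d\Omega':F^2_z\to F^2_{z'}$. Only $\pm1$ fix an open set of Lagrangians, so $\gamma$ does not depend on $\Omega$. Then $\Omega'-\gamma\Omega$ is a constant vector which lies in every $\gamma F^2_z$. It is orthogonal to an open piece of $\gamma\mathcal C$, and it vanishes by (\ref{dense}). Thus $\Omega'=\gamma\Omega$ and $L'=\gamma L$.

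Continue the algebraic function $z'(z)$ to $z\to0$. Up to sign, $\gamma$ conjugates a power of the monodromy at $z=0$ to a power of the local monodromy at the limit of $z'$. So this limit is $0$, and $\gamma$ respects the weight filtrations. It follows that $X'^0$ is a constant multiple of the fundamental period $X^0$, and that $\log q'$ is an affine function of $\log q$. The map $\gamma$ also preserves the cubic differential
\[
\langle\Omega,d^3\Omega\rangle\propto(X^0)^2\,Y(q)\,(d\log q)^3,\qquad Y(q)=5+2875q+\dots
\]
Hence $Y(q')/Y(q)$ is constant, and the limit $q\to0$ shows that it is $1$. As $Y$ is injective near $0$, we get $q'=q$ and $z'=z$. Finally $\gamma$ preserves every line of $\mathcal C$, so $\gamma=\pm1$ by (\ref{dense}). This proves (\ref{quintic}).

\appendix

\section{The Polynomials}\label{apppol}

Here we derive (\ref{dict})--(\ref{recopen}), following the method of \cite{BCOV,ABK,GKMW,COY,NW}. Put $X^I_i=D_iX^I$. Our conventions are $e^{-K}=-iR(\bar X,X)$ and $C_{ijk}=C_{IJK}X^I_iX^J_jX^K_k$. Homogeneity gives $C_{IJK}X^K=T_{IJ}X^J=0$. The orthogonality of the Hodge decomposition and $D_iD_j\Omega\in\bar F^2$ give
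\[
\Sigma^{IJ}=ie^K\big(G^{i\bar\jmath}X^I_i\bar X^J_{\bar\jmath}-X^I\bar X^J\big),\qquad
D_iX^I_j=\Sigma^{IJ}C_{JKL}X^K_iX^L_j,\qquad \bar\p_{\ib}X^I_j=G_{j\ib}X^I .
\]
It follows that $\Delta_{IJ}=T_{IJ}-C_{IJK}\Lambda^K$ satisfies $\Delta_{IJ}X^I_iX^J_j=\Delta_{ij}$. Using $\bar\p\Sigma=-\Sigma\,d\bar\tau\,\Sigma$ and $\bar\Lambda=i\Lambda$, we find
\[
\bar\p_{\ib}\Sigma^{JK}=\bar C^{jk}_{\ib}X^J_jX^K_k,\qquad
\bar\p_{\ib}\Lambda^K=-i\Sigma^{KL}\,\overline{\Delta_{LI}}\,\bar X^I_{\ib}=\Delta^k_{\ib}X^K_k .
\]
By (\ref{prop}), these are also the $\bar\p_{\ib}$ derivatives of $S^{jk}X^J_jX^K_k-S^j(X^JX^K_j+X^KX^J_j)+2SX^JX^K$ and of $\Delta^kX^K_k-\Delta X^K$. Expanding $X^I_i=\p_iX^I+K_iX^I$ gives (\ref{dict}).

On homogeneous functions on the cone, $D_i$ acts as $X^I_i\p_I$ and $D_iD_j$ acts as $X^I_iX^J_j\nabla_I\p_J$, where $\nabla_Iv_J=\p_Iv_J+C_{IJK}\Sigma^{KL}v_L$. Viewed as a function on the cone, $K$ is annihilated by $X^I_i\p_I$. We may therefore subtract $(1-\frac\chi{24})K$ from $\F^{(1,0)}$ and $\frac N2K$ from $\F^{(0,2)}$ without changing (\ref{hae}). With $\F_I=\p_I\F$, the equations (\ref{oneloop}) then integrate to
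\[
\F^{(1,0)}_I=\h C_{IJK}\Sigma^{JK}+\p_If_{1,0},\qquad
\F^{(0,2)}_I=\h C_{IJK}\Lambda^J\Lambda^K-T_{IJ}\Lambda^J+\p_If_{0,2},
\]
with holomorphic $f_{1,0},f_{0,2}$. The explicit terms are the derivatives of $-\h\log\det R$ and $\h R(\Lambda,\Lambda)$. Reading $\nabla_I\F^{(0,1)}_J$ as $\Delta_{IJ}$, equation (\ref{hae}) becomes
\begin{equation}\label{conehae}
\bar\p\F^{(g,h)}=\h\bar\p\Sigma^{IJ}\Big(\nabla_I\F_J^{(g-1,h)}+\sum\F_I^{(g_1,h_1)}\F_J^{(g_2,h_2)}\Big)-\bar\p\Lambda^I\,\F_I^{(g,h-1)} .
\end{equation}

Put $f_{0,0}=f$ and $f_{0,1}=T$. For any holomorphic $f_{g,h}$ with $2g-2+h>0$, define
\[
W=\sum_{2g-2+h+k>0}\frac{\hbar^{g-1}\mu^h}{k!}(y^I\p_I)^kf_{g,h},\qquad
e^{\mathcal W}=e^{\mathcal H}e^W,\qquad
\mathcal H=\frac\hbar2\Sigma^{IJ}\p_{y^I}\p_{y^J}-\mu\Lambda^I\p_{y^I},
\]
and $\mathcal W|_{y=0}=\sum\hbar^{g-1}\mu^hP_{g,h}$. Each $P_{g,h}$ is a finite sum over connected graphs. It equals $f_{g,h}$ plus terms involving only the $f_{g',h'}$ with $2g'+h'<2g+h$. For $\mu=0$ this is (\ref{integral}), with $f_g=f_{g,0}$.

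Extend $D_I$ by $D_I\Lambda^J=-\Sigma^{JK}\Delta_{IK}$, which is the actual holomorphic derivative of $\Lambda^J$. From the definition of $W$,
\[
\Big(D_I-\p_{y^I}+\hbar^{-1}\big(\h C_{IJK}y^Jy^K+\mu T_{IJ}y^J+\mu^2\p_If_{0,2}\big)+\p_If_{1,0}\Big)e^W=0 .
\]
Conjugation by $e^{\mathcal H}$ replaces $y$ by $y+\hbar\Sigma\p_y-\mu\Lambda$, and $D_I$ by
\[
D_I-\tfrac\hbar2(\Sigma C_I\Sigma)^{JK}\p_{y^J}\p_{y^K}-\mu\Delta_{IJ}\Sigma^{JK}\p_{y^K}.
\]
The last two terms cancel against terms produced by the shift of $y$, and what remains is
\[
\p_{y^I}\mathcal W=\big(D_I+C_{IJK}\Sigma^{KL}y^J\p_{y^L}\big)\mathcal W+\hbar^{-1}\big(\h C_{IJK}y^Jy^K+\mu\Delta_{IJ}y^J+\mu^2\F^{(0,2)}_I\big)+\F^{(1,0)}_I .
\]
So the Taylor coefficients of $\mathcal W$ in $y$ are the $\nabla$-derivatives of the $P_{g,h}$ and of the initial correlation functions. On the other hand,
\[
\p_{IJ}e^{\mathcal W}=\tfrac\hbar2\p_{y^I}\p_{y^J}e^{\mathcal W},\qquad \p e^{\mathcal W}/\p\Lambda^I=-\mu\,\p_{y^I}e^{\mathcal W}.
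\]
At $y=0$ these identities give (\ref{rec}) and (\ref{recopen}), and by the chain rule they show that the $P_{g,h}$ solve (\ref{conehae}). By induction on $2g+h$, the difference $\F^{(g,h)}-(P_{g,h}-f_{g,h})$ is holomorphic and homogeneous of degree $2-2g-h$. Choosing it as $f_{g,h}$ gives $\F^{(g,h)}=P_{g,h}$.

\section{A Determinant Estimate}\label{appdet}

Let $0\le j_1<\dots<j_m$ be integers. Let $\psi_a(g)$ be sequences which have asymptotic expansions in powers of $1/g$ with constant terms $c_a$. We show that $\det(g_b^{-j_a})\ne0$ for distinct $g_b$, and that
\[
\det\big(g_b^{-j_a}\psi_a(g_b)\big)\big/\det\big(g_b^{-j_a}\big)\longrightarrow c_1\cdots c_m
\]
uniformly as $\min_bg_b\to\infty$.

Each $\psi_a$ extends to a smooth function of $x=1/g\in[0,1]$. Indeed, Borel's lemma gives a smooth function with the prescribed Taylor series at $0$. The remainders decay faster than any power of $g$, so they can be interpolated by bump functions of width of order $g^{-2}$. By multilinearity we may assume that all $c_a=1$.

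Put $\varphi_a=x^{j_a}\psi_a(x)$ and order the points as $0<x_1<\dots<x_m$. After dividing the columns of the two determinants by $\varphi_1(x_b)$ and $x_b^{j_1}$, we may assume that $j_1=0$ and $\varphi_1=1$. Subtracting neighbouring columns gives
\[
\det\big(\varphi_a(x_b)\big)=\int_{x_1}^{x_2}\!dy_1\cdots\int_{x_{m-1}}^{x_m}\!dy_{m-1}\;\det\big(\varphi'_{a+1}(y_b)\big)_{a,b<m},
\]
and the same formula holds for the monomials $x^{j_a}$. For $a\ge2$ the derivative $\varphi'_a$ is $j_ax^{j_a-1}$ times a smooth function with value $1$ at $0$. By induction on $m$, the integrand for the monomials is positive, and the ratio of the two integrands tends to $1$ uniformly as $x_m\to0$. Both assertions follow.

\end{document}
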